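\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\na}[1]{\|#1\|_{\mathrm a}}
\newcommand{\abs}{\operatorname{abs}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Cost of Casting Staggered Quantum Walks\\ into Szegedy's Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy's quantum walks (QWs) form a proper subclass of the staggered QWs. We determine how far apart the two models are, measured by the number of Szegedy steps needed to reproduce one staggered step when the Szegedy walk may use any graph. For two tessellations, one step of Szegedy's model with phases is enough. For $k$ tessellations on $N$ vertices, $O(k\log\log N)$ steps of the original model, applied to a symmetric ergodic Markov chain, give an exact simulation. We prove a matching lower bound for $3\le k\le\sqrt{\log N}$. When an error $\varepsilon$ is allowed and $k\ge3$ is fixed, the worst-case cost over all finite graphs is $\Theta(\log\log(1/\varepsilon))$. We also exhibit a walk with three tessellations on an infinite graph of maximum degree three that no power of any Szegedy walk simulates exactly. As an intermediate result, we show that a continuous-time QW $e^{iK}$ is simulated exactly by $O(1+\|\abs(K)\|)$ Szegedy steps.
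\end{abstract}

\section{Introduction}

Quantum walks (QWs) on graphs have been defined in several ways. The coined model~\cite{AAKV} gives the walker an internal state, and the continuous-time model~\cite{FG} uses a Hamiltonian supported on the edges. Szegedy~\cite{Sze} associated a product of two reflections with each Markov chain. Portugal, Santos, Fernandes, and Gon\c{c}alves~\cite{PSFG}, building on Falk~\cite{Falk}, defined the staggered model, in which each of several partitions of the graph into cliques contributes one reflection. Szegedy's model comes with a general spectral theorem, so it is useful to know which walks it can reproduce.

The main result of Ref.~\cite{PSFG} compares the last two models on Hilbert spaces of the same dimension. Every Szegedy walk is a staggered walk on a line graph. A staggered walk with two tessellations is a Szegedy walk, extended with phases, if no two polygons share more than one vertex. Without that condition there is a counterexample on two vertices. The counterexample leaves open whether Szegedy's model catches up when it is given a larger graph and a few more steps.

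Later work refined the comparison for two tessellations~\cite{Por1,Por2} and analyzed large polygon intersections~\cite{San}. Full equivalences were obtained by enlarging Szegedy's model. Konno, Portugal, Sato, and Segawa~\cite{KPSS} allowed multigraphs and arbitrary local unitaries, proved that the resulting model is equivalent to the two-tessellable staggered model, and proposed the case of more than two tessellations as future work. Sadowski, Pawela, Lewandowska, and Kukulski~\cite{SPLK} handled any number of tessellations with a clock, again after replacing Szegedy's reflections by arbitrary local unitaries. In general, such walks do not come from a Markov chain and Szegedy's spectral theorem does not apply to them. Childs~\cite{Chi} kept the reflections and showed that Szegedy's model with phases approximates continuous-time QWs, either in a lazy limit or with the help of phase estimation.

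In this paper we keep Szegedy's reflections and allow any number $k$ of tessellations. The Szegedy walk may live on an arbitrary graph and may take $\tau$ steps for each staggered step. We require only that a measurement of its position reveal the position of the staggered walker. We call $\tau$ the slowdown. For exact simulation on graphs with at most $N$ vertices, we show that the optimal worst-case slowdown is
\[
\tau=1\quad\text{for }k=2,\qquad\qquad \tau=\Theta(k\log\log N)\quad\text{for }3\le k\le\sqrt{\log N}.
\]
The first statement uses the extension with phases. The upper bound in the second holds for every $k$ and needs only Szegedy's original walk for a symmetric ergodic chain. The lower bound holds against every walk with two tessellations, whatever its size and degree. Theorem~\ref{thm:main} gives the full statement, including approximate simulation.

This strengthens both parts of the converse question studied in Ref.~\cite{PSFG}. Every finite staggered walk, including the counterexamples given there, is an exact restriction of a small power of a Szegedy walk. On the other hand, three tessellations produce a separation that neither a larger graph nor a constant slowdown can remove.

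The double logarithm has a simple origin. A simulation carries a clock, whose frequency profile must be very small on part of the unit circle. The profile must also be essentially analytic in an annulus, because the staggered walker can spread over exponentially many vertices. Such a function can decay at a doubly exponential rate, and no faster.

Several tools are borrowed. The norm $\|\abs(\cdot)\|$ is central in Ref.~\cite{Chi}, and Stahlke~\cite{Sta} studied it as a measure of interference. Clocks go back to Feynman~\cite{Fey}; see Refs.~\cite{WWRL,MYEBGC} for approximate simulation with finite clocks and smooth clock states. Removing signs by passing to a symmetry sector of a stochastic matrix is a device used in Ref.~\cite{JGL}. Our hard instance is a quantum baker's map~\cite{SC}.

Secs.~\ref{sec:stag} and~\ref{sec:szeg} describe the two models and define simulation. Sec.~\ref{sec:upper} constructs the simulations, and Sec.~\ref{sec:lower} proves that they are optimal. Sec.~\ref{sec:conc} discusses the results and their limits. The appendix collects standard facts and an example. We write $\log$ for the logarithm in base two.

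\section{Staggered Quantum Walks}\label{sec:stag}

Every Hilbert space below has a distinguished basis, and ${\cal H}^N$ has dimension $N$. Graphs are finite, except in Sec.~\ref{sec:lower}.

\begin{definition}
An encoding is an isometry whose columns have pairwise disjoint supports.
\end{definition}

A product of encodings is an encoding. A \emph{tessellation} of a connected graph $\Gamma$ is a partition of its vertices into cliques, called polygons. Each polygon $\alpha$ carries a unit vector $\ket\alpha$ with support $\alpha$. These vectors are the columns of an encoding $A$, and the reflection of the tessellation is $2AA^\dagger-I$. Given $k$ tessellations such that every edge lies in some polygon, the staggered QW is
\begin{equation}\label{U}
U=U_{k-1}\cdots U_1U_0,\qquad U_j=2A_jA_j^\dagger-I.
\end{equation}
In a \emph{partial} tessellation, some vertices may belong to no polygon.

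Let $\abs(M)$ be the matrix of absolute values of the entries of $M$, let $\|\cdot\|$ be the operator norm, and put
\[
\na{M}=\|\abs(M)\|.
\]
This norm is submultiplicative and invariant under adjoints, and encodings have norm one. For an $N\times N$ matrix,
\begin{equation}\label{compare}
\|M\|\le\na M\le\sqrt N\,\|M\|.
\end{equation}
These facts are recalled in the appendix. In particular $\na{U_j}\le3$, however large the polygons are.

\subsection{Generalized Walks}\label{sec:gen}

Our general construction uses only a bound $\na{U_j}\le b$ on the unitary factors of $U$. The value $b=3$ covers partial tessellations, and hence both search operators of Ref.~\cite{PSFG}. It also covers the staggered model with Hamiltonians~\cite{POM}, whose factors are $e^{-i\theta}I+2i\sin\theta\,AA^\dagger$. A unitary with at most $\Delta$ nonzero entries in each row and column satisfies the bound with $b=\sqrt\Delta$. Coined walks with arbitrary coins on graphs of bounded degree are therefore included as well.

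\section{Szegedy's Quantum Walks}\label{sec:szeg}

Take a connected bipartite graph with parts $X$ and $Y$, and stochastic matrices $P=(p_{xy})$ and $Q=(q_{yx})$ supported on its edges. Szegedy's walk is $W=R_1R_0$, where
\begin{align*}
R_0&=2\sum_{x}\ket{\phi_x}\bra{\phi_x}-I,&\ket{\phi_x}&=\sum_y\sqrt{p_{xy}}\,\ket{x,y},\\
R_1&=2\sum_{y}\ket{\psi_y}\bra{\psi_y}-I,&\ket{\psi_y}&=\sum_x\sqrt{q_{yx}}\,\ket{x,y}.
\end{align*}
In the \emph{extended} model~\cite{PSFG}, each amplitude may be multiplied by a phase. In both versions, $R_0$ and $R_1$ have the form $2AA^\dagger-I$ with $A$ an encoding.

When $X=Y$ and $P=Q$ is symmetric, we denote the walk by $W_P$. Let $T=\sum_x\ket{\phi_x}\bra x$ and let $F$ swap the two registers. Then $T^\dagger FT=P$ and $W_P=(FR_0)^2$. Moreover, $FR_0T=FT$ and $FR_0FT=2FTP-T$. So any vectors $y_t$ that satisfy $y_{t+1}+y_{t-1}=2Py_t$ for all $t$ also satisfy
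\begin{equation}\label{wave}
FR_0\,(Ty_t-FTy_{t+1})=Ty_{t+1}-FTy_{t+2}.
\end{equation}

\subsection{Simulating One Walk with Another}

\begin{definition}\label{def:sim}
A unitary $W$ simulates a unitary $U$ with slowdown $\tau\in\{1,2,\dots\}$ and error $\varepsilon$ if there are an encoding $J$ and a real number $\gamma$ such that
\[
\|W^\tau J-e^{i\gamma}JU\|\le\varepsilon .
\]
The simulation is exact if $\varepsilon=0$.
\end{definition}

The error after $t$ simulated steps is at most $t\varepsilon$. All our constructions have $\gamma=0$. The equivalence of Ref.~\cite{PSFG} is the case in which $\tau=1$, $\varepsilon=0$, and $J$ is a bijection from vertices to edges. The next proposition shows that Definition~\ref{def:sim} follows from an apparently weaker requirement on probabilities.

\begin{proposition}\label{prop:oper}
Let $U$ and $W$ act on finite-dimensional spaces, and suppose that the graph of nonzero entries of $U$ is connected. Then $W$ simulates $U$ exactly with slowdown $\tau$ if and only if there are an isometry $J_0$ and disjoint sets $E_v$ of basis states with the following property. For all $\ket\psi$, $v$, and $t\ge0$, a measurement of $W^{\tau t}J_0\ket\psi$ gives an outcome in $E_v$ with probability $|\bra vU^t\ket\psi|^2$.
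\end{proposition}

\begin{proof}
Given an exact simulation, take $J_0=J$ and let $E_v$ be the support of $J\ket v$.

Conversely, put $J_t=W^{\tau t}J_0U^{-t}$. Taking $\ket\psi=U^{-t}\ket v$ shows that $J_t\ket v$ is supported in $E_v$. The map $M\mapsto W^\tau MU^{-1}$ preserves the Frobenius norm and the span of the matrices $J_t$. It therefore has an eigenvector $J\ne0$ in this span, with $W^\tau J=e^{i\gamma}JU$. The columns of $J$ have disjoint supports, so $J^\dagger J$ is diagonal. Also $J^\dagger J=U^\dagger J^\dagger JU$. By connectedness $J^\dagger J$ is a multiple of $I$, and a multiple of $J$ is an encoding.
\end{proof}

\section{Simulating Staggered QWs with Szegedy's Model}\label{sec:upper}

We first treat two tessellations. The general case has three stages. We realize a Hermitian matrix inside a Markov chain, use this to simulate continuous-time walks, and then convert a staggered walk into a continuous-time walk.

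\subsection{Two Tessellations Need No Extra Time}\label{sec:two}

Let $\alpha(v)$ and $\beta(v)$ be the polygons that contain the vertex $v$ in the two tessellations. Regard the polygons as the vertices of a bipartite multigraph in which $v$ is an edge from $\alpha(v)$ to $\beta(v)$. This multigraph is connected. Its parallel edges are the obstruction found in Ref.~\cite{PSFG}. We remove them by passing to a covering graph, which reverses the quotient operation studied by Krovi and Brun~\cite{KB}.

Let $s$ be the largest size of an intersection $\alpha\cap\beta$. Choose labels $c(v)\in\Z_s$ that are distinct within each intersection. The covering graph has vertices $(\alpha,a)$ and $(\beta,a)$, where $a\in\Z_s$, and edges
\[
e_{v,a}=\big\{(\alpha(v),a),\ (\beta(v),a+c(v))\big\}.
\]
It has no parallel edges. It is connected, because the multigraph is connected and a largest intersection lifts to $K_{s,s}$. Define
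\[
\ket{\phi_{(\alpha,a)}}=\sum_{v\in\alpha}\braket v\alpha\,\ket{e_{v,a}},\qquad
\ket{\psi_{(\beta,a)}}=\sum_{v\in\beta}\braket v\beta\,\ket{e_{v,a-c(v)}},\qquad
J\ket v=\frac1{\sqrt s}\sum_a\ket{e_{v,a}}.
\]
Then $J$ is an encoding, and $\sum_x\ket{\phi_x}\bra{\phi_x}J\ket v=\braket{\alpha(v)}v\,J\ket{\alpha(v)}$. Hence $R_0J=JU_0$. In the same way $R_1J=JU_1$. We have obtained

\begin{proposition}\label{prop:two}
Every staggered QW with two tessellations is simulated exactly, with slowdown one, by an extended Szegedy walk. If its amplitudes are positive, the original model suffices.
\end{proposition}

\subsection{From Hermitian Matrices to Markov Chains}

The following lemma removes phases with characters of $\Z_3$, in the spirit of Ref.~\cite{JGL}. It also replicates each index a suitable number of times, so that the chain is symmetric.

\begin{lemma}\label{lem:lift}
Let $H$ be an $m\times m$ Hermitian matrix with $\na H\le1/16$. Let $Z$ be a connected graph on $\{1,\dots,m\}$ that has a loop at each vertex and contains every pair $ij$ with $H_{ij}\ne0$. Then there are a set $X=X_1\sqcup\dots\sqcup X_m$ with $|X|\le48m$, a symmetric ergodic stochastic matrix $P$ on $X$, and an encoding $\Phi$ with $\Phi\ket i$ supported in $X_i$, such that
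\[
P\Phi=\Phi H
\]
and $P$ vanishes on $X_i\times X_j$ unless $ij$ is an edge of $Z$.
\end{lemma}

\begin{proof}
Let $\mu=\sum_{r\ge0}(8\abs(H))^r\mathbf 1$, where $\mathbf 1$ is the all-ones vector. Then $\mu_i\ge1$, $\|\mu\|^2\le4m$, and $\abs(H)\mu\le\mu/8$ entrywise. The integers $n_i=\lceil\mu_i\rceil\le2\mu_i$ satisfy
\begin{equation}\label{ni}
\sum_j|H_{ij}|\,n_j\le\frac{n_i}4,\qquad\sum_in_i^2\le16m.
\end{equation}
Put $X_i=\{i\}\times\{1,\dots,n_i^2\}\times\Z_3$, $\omega=e^{2\pi i/3}$, and
\[
\Phi\ket i=\frac1{\sqrt3\,n_i}\sum_{l,a}\omega^a\ket{i,l,a}.
\]
Consider the real symmetric matrix
\[
P'=\Phi H\Phi^\dagger+\overline{\Phi H\Phi^\dagger}+2\abs(\Phi)\abs(H)\abs(\Phi)^{\mathsf T}.
\]
Its entry at $(i,l,a),(j,l',a')$ is
\[
\frac{2}{3n_in_j}\Big(|H_{ij}|+\operatorname{Re}\big(H_{ij}\,\omega^{a-a'}\big)\Big)\ge0 .
\]
Since $\sum_a\omega^a=\sum_a\omega^{2a}=0$, we have $\abs(\Phi)^{\mathsf T}\Phi=\Phi^{\mathsf T}\Phi=0$, and so $P'\Phi=\Phi H$. All rows indexed by $X_i$ have the same sum $2\sum_j|H_{ij}|n_j/n_i$, which is at most $1/2$ by Eq.~(\ref{ni}).

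Add $1/(2|X|)$ to every entry of every block $X_i\times X_j$ with $ij$ in $Z$. The row sums are now at most one and still depend only on $i$. Then add a nonnegative constant to the entries of each diagonal block so that all rows sum to one, and call the result $P$. The added matrices are constant on blocks, so they annihilate $\Phi$. Finally, $P$ is symmetric, irreducible, and has a positive diagonal.
\end{proof}

\subsection{Continuous-Time Walks Can Be Simulated Exactly}

An eigenvalue $x$ of $P$ produces the eigenphases $\pm\arccos x$ of $FR_0$, with eigenvectors whose coefficients depend on $x$. These two effects are the sources of error in the lazy limit of Ref.~\cite{Chi}. We cancel both with a fixed seven-dimensional gadget.

Set $\nu=1000$. For $j=-3,\dots,3$ and real $x$, define
\[
\theta_j=\frac\pi2+\frac{2\pi j}\nu,\qquad D(x)=\operatorname{diag}\big(e^{i(\theta_j+x)}\big),\qquad c_t=\frac17\sum_je^{it\theta_j}.
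\]
Then $D(x)^\nu=e^{i\nu x}I$, and $c_2$ is real and negative. The Vandermonde system
\begin{equation}\label{moments}
\sum_jw_j(x)\,e^{it\theta_j}=c_t\,e^{-itx},\qquad t=-3,\dots,3,
\end{equation}
has a unique solution. The solution is real, because conjugation exchanges the equations for $t$ and $-t$. It is analytic in $x$, and $w_j(0)=1/7$. For $x$ near zero we may therefore define the unit vectors
\[
\hat u_t(x)=D(x)^t\,\big(\sqrt{w_j(x)}\,\big)_j,\qquad t\in\Z.
\]
Any seven consecutive ones are linearly independent. By Eq.~(\ref{moments}), $\hat u_s^\dagger\hat u_t=c_{t-s}$ whenever $|t-s|\le3$.

Apply the Gram--Schmidt process to $\hat u_0,\hat u_1,\hat u_{-1},\hat u_2,\hat u_3,\hat u_4,\hat u_5$, in this order. The resulting vectors are the columns of a unitary $V(x)$ that is real-analytic near zero. Put
\[
u_t(x)=V(x)^\dagger\hat u_t(x),\qquad H(x)=\tfrac12V(x)^\dagger\big(D(x)+D(x)^\dagger\big)V(x).
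\]
Then
\begin{equation}\label{gadget}
u_{t+1}(x)+u_{t-1}(x)=2H(x)\,u_t(x),\qquad u_{t+\nu}(x)=e^{i\nu x}u_t(x).
\end{equation}
The Gram matrix of the first four vectors in the list does not depend on $x$, and it determines their Gram--Schmidt coordinates. Hence $u_{-1},u_0,u_1,u_2$ are constant. The vectors $u_0$ and $u_1$ span the first two coordinates, so Eq.~(\ref{gadget}) with $t=0,1$ shows that the first two columns of $H(x)$ are constant. In the expansion $H(x)=\sum_{m\ge0}H_mx^m$, the coefficients are Hermitian. It follows that
\begin{equation}\label{ports}
\text{the first two rows and columns of $H_m$ vanish for all $m\ge1$.}
\end{equation}
By Eq.~(\ref{compare}), $\na{H_0}\le\sqrt7\,\sin(6\pi/\nu)<1/20$. We can thus fix an absolute constant $\delta>0$ such that the construction and the expansion are valid for $|x|\le\delta$, and $\sum_m\na{H_m}\delta^m\le1/16$.

Now let $K$ be a Hermitian matrix on ${\cal H}^N$. Choose the least integer $r\ge1$ for which $K'=K/(\nu r)$ has $\na{K'}\le\delta$, and define
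\[
\widehat H=\sum_{m\ge0}H_m\otimes (K')^m\qquad\text{on }{\cal H}^7\otimes{\cal H}^N .
\]
Then $\na{\widehat H}\le1/16$. Let $Z$ join the indices $(i,v)$ and $(j,v')$, where $1\le i,j\le7$, if $v=v'$ or if $i,j\ge3$. By Eq.~(\ref{ports}), Lemma~\ref{lem:lift} applies to $\widehat H$ and $Z$. It gives a chain $P$ with at most $336N$ states and an encoding $\Phi$. With $T$ and $F$ as in Sec.~\ref{sec:szeg}, define
\[
J=\frac{T\Phi\,(u_0\otimes I)-FT\Phi\,(u_1\otimes I)}{\sqrt{1-c_2}} .
\]

We check first that $J$ is an encoding. We have $\Phi^\dagger P\Phi=\widehat H$ and $\widehat H(u_1\otimes I)=\frac12(u_0+u_2)\otimes I$. Therefore
\[
(1-c_2)J^\dagger J=2I-(1+c_2)I,
\]
and $J$ is an isometry. Let $X(v)=\bigcup_iX_{(i,v)}$. The vectors $\Phi(u_0\otimes\ket v)$ and $\Phi(u_1\otimes\ket v)$ are supported in $X_{(1,v)}\cup X_{(2,v)}$, and all transitions from these states end in $X(v)$. Hence $J\ket v$ is supported in $X(v)\times X(v)$, and these sets are disjoint.

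Next, let $K'\ket\xi=x\ket\xi$, so that $|x|\le\delta$. On ${\cal H}^7\otimes\ket\xi$, the matrix $\widehat H$ acts as $H(x)$. By Eq.~(\ref{gadget}), the vectors $y_t=\Phi(u_t(x)\otimes\ket\xi)$ satisfy $y_{t+1}+y_{t-1}=2Py_t$ and $y_{t+\nu r}=e^{i\nu rx}y_t$. Applying Eq.~(\ref{wave}) $\nu r$ times gives
\[
W_P^{\nu r/2}J\ket\xi=e^{i\nu rx}J\ket\xi=Je^{iK}\ket\xi .
\]
The eigenvectors $\ket\xi$ span ${\cal H}^N$, so we have established

\begin{proposition}\label{prop:cont}
For every Hermitian $N\times N$ matrix $K$, there is a symmetric ergodic stochastic matrix $P$ with at most $336N$ states such that $W_P$ simulates $e^{iK}$ exactly with slowdown $O(1+\na K)$.
\end{proposition}

The support of $J\ket v$ shows that measuring the first register, as is customary in Szegedy's model, is enough to recover $v$.

\subsection{Any Number of Tessellations}

We need two periodic functions. One will serve as a logarithm of a clock operator and the other as the frequency profile of the clock. We write $f(\theta)=\sum_{t\in\Z}\hat f(t)e^{it\theta}$.

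\begin{lemma}\label{lem:fg}
Let $\sigma$ be sufficiently large and put $\eta=\exp(-e^{\sigma/3})$. There are real $2\pi$-periodic functions $f$ and $g$ such that
\begin{enumerate}
\item[(i)] $|\hat f(t)|,\,|\hat g(t)|\le Ce^{-|t|/\sigma}/(1+t^2)$, where $C$ is an absolute constant;
\item[(ii)] $|f|\le\pi/2$, $0\le g\le1$, and $\hat g(0)=1/16$;
\item[(iii)] $|f(\theta)-\theta|\le\eta$ for $|\theta|\le\pi/4$, and $g(\theta)\le\eta$ for $\pi/4\le|\theta|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0(\theta)=\arcsin(\sin\theta)$, and let $g_0$ be the periodic function equal to $\max\{0,1-8|\theta|/\pi\}$ on $[-\pi,\pi]$. Both are continuous and piecewise linear, so their Fourier coefficients are $O(1/(1+t^2))$. Let $\kappa$ be the probability density on $\mathbb R$ proportional to $e^{-\cosh\sigma x}$. Put $f=f_0*\kappa$ and $g=g_0*\kappa$. Property (ii) is inherited from $f_0$ and $g_0$.

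For real $y,y'$ with $|y'|\le1$, we have $|e^{-\cosh(y+iy')}|\le e^{-\cos(1)\cosh y}$. We may therefore move the contour in $\int\kappa(x)e^{-itx}dx$ to $\operatorname{Im}x=\pm1/\sigma$. This bounds the integral by $O(e^{-|t|/\sigma})$ and gives (i).

Since $\kappa$ is even,
\[
f(\theta)-\theta=\int\big(f_0(\theta-x)-(\theta-x)\big)\kappa(x)\,dx .
\]
If $|\theta|\le\pi/4$, the bracket vanishes for $|x|\le\pi/4$ and has modulus at most $4|x|$ otherwise. If $\pi/4\le|\theta|\le\pi$, then $g_0(\theta-x)=0$ for $|x|\le\pi/8$. So both quantities in (iii) are at most
\[
4\int_{|x|>\pi/8}|x|\,\kappa(x)\,dx=O\big(e^{-\frac12\cosh(\pi\sigma/8)}\big).
\]
This is below $\eta$ for large $\sigma$, because $\pi/8>1/3$.
\end{proof}

\begin{proposition}\label{prop:clock}
Fix $b\ge3$. Let $U=U_{k-1}\cdots U_0$ be a product of unitaries on ${\cal H}^N$, $N\ge4$, with $\na{U_j}\le b$. Let $0\le\varepsilon\le1/4$, and put
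\begin{equation}\label{lambda}
\lambda=\begin{cases}\log\log N,&\varepsilon=0,\\ \log\log(k/\varepsilon),&\varepsilon>0.\end{cases}
\end{equation}
There is a Hermitian matrix $K$ of size $O(k\lambda N)$, with $\na K=O(k\lambda)$, such that $\|e^{iK}\iota-\iota U\|\le\varepsilon$. Here $\iota$ is the inclusion of ${\cal H}^N$ as the first $N$ coordinates. The constants depend only on $b$.
\end{proposition}

\begin{proof}
If $k\ge N$, take $K$ on ${\cal H}^N$ with $e^{iK}=U$ and $\|K\|\le\pi$, and use Eq.~(\ref{compare}). So assume $k<N$. Let $d=\lceil C_1\lambda\rceil$ and $\ell=kd$, where $C_1$ is a large constant depending on $b$. Take $f$, $g$, and $\eta$ from Lemma~\ref{lem:fg} with $\sigma=d/\ln b$. Since $\eta$ is doubly exponentially small in $d$, we can choose $C_1$ so that
\begin{equation}\label{choice}
\eta\sqrt{\ell N}\le1/d\quad\text{if }\varepsilon=0,\qquad\qquad115\,\ell\eta\le\varepsilon\quad\text{if }\varepsilon>0.
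\end{equation}

\emph{The clock.} On ${\cal H}^\ell\otimes{\cal H}^N$, define
\[
S=\sum_{j=0}^{\ell-1}\ket{j+1\bmod\ell}\bra j\otimes G_j ,
\]
where $G_{j}=U_{j/d}$ if $d$ divides $j$, and $G_j=I$ otherwise. Let $E=\ket0\otimes I$. Then $S^\ell E=EU$ and $E^\dagger S^\ell=UE^\dagger$, while $E^\dagger S^tE=0$ unless $\ell$ divides $t$.

The matrix $S^t$ has one nonzero block in each block row and column. Each such block is a product of at most $\lceil|t|/d\rceil$ factors $U_j^{\pm1}$. Hence $\na{S^t}\le b\,e^{|t|/\sigma}$, and Lemma~\ref{lem:fg}(i) gives
\begin{equation}\label{terms}
\na{\hat f(t)S^t},\ \na{\hat g(t)S^t}=O\big(1/(1+t^2)\big).
\end{equation}
Write $S=e^{i\Theta}$, with the spectrum of $\Theta$ in $(-\pi,\pi]$. Summing Eq.~(\ref{terms}) shows that $\na{f(\Theta)}$ and $\na{g(\Theta)}$ are $O(1)$.

If $\varepsilon>0$, put $f_*=f$ and $g_*=g$. If $\varepsilon=0$, obtain $f_*$ by replacing $f(\theta)$ with $\theta$ for $|\theta|\le\pi/4$, and obtain $g_*$ by replacing $g(\theta)$ with $0$ for $\pi/4<|\theta|\le\pi$. These replacements change $f(\Theta)$ and $g(\Theta)$ by at most $\eta$ in operator norm. By Eqs.~(\ref{compare}) and~(\ref{choice}), the change is at most $1/d$ in the norm $\na\cdot$. On $(-\pi,\pi]$ we now have
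\begin{equation}\label{defect}
|f_*(\theta)-\theta|\,g_*(\theta)\le\begin{cases}0,&\varepsilon=0,\\5\eta,&\varepsilon>0.\end{cases}
\end{equation}

\emph{The clock state.} Let $G=E^\dagger g_*(\Theta)^2E$. It commutes with $U$, because $g_*(\Theta)$ commutes with $S^\ell$. Consider the expansion
\[
E^\dagger g(\Theta)^2E=\sum_{t,t'}\hat g(t)\,\hat g(t')\,E^\dagger S^{t}S^{t'}E .
\]
The terms with $t+t'=0$ add up to $sI$, where $s=\sum_t|\hat g(t)|^2\ge1/256$. Every other nonzero term has $\max\{|t|,|t'|\}\ge\ell/2$. By Eq.~(\ref{terms}), those terms contribute $O(1/\ell)$ in the norm $\na\cdot$. Thus $\na{G-sI}=O(1/d)$, which is at most $s/2$ when $C_1$ is large. The binomial series then gives $\na{G^{-1/2}}\le\sqrt{2/s}<23$. Define
\[
J_0=g_*(\Theta)\,E\,G^{-1/2},\qquad K_0=\ell f_*(\Theta).
\]
Then $J_0$ is an isometry, $\na{J_0}=O(1)$, $\na{K_0}=O(\ell)$, and $J_0U=S^\ell J_0$. By Eqs.~(\ref{choice}) and~(\ref{defect}),
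\[
\|e^{iK_0}J_0-J_0U\|=\big\|\big(e^{i\ell f_*(\Theta)}-e^{i\ell\Theta}\big)g_*(\Theta)EG^{-1/2}\big\|
\le23\,\ell\,\sup_\theta|f_*(\theta)-\theta|\,g_*(\theta)\le\varepsilon .
\]

\emph{Separating the supports.} The columns of $J_0$ may overlap. On ${\cal H}^N\oplus{\cal H}^{\ell N}$, define
\[
\Sigma=\begin{pmatrix}0&J_0^\dagger\\J_0&I-J_0J_0^\dagger\end{pmatrix},\qquad K=\Sigma\begin{pmatrix}0&0\\0&K_0\end{pmatrix}\Sigma .
\]
The matrix $\Sigma$ is Hermitian and unitary, $\na\Sigma=O(1)$, and $\Sigma\iota=\binom{0}{J_0}$. Therefore $\na K=O(\ell)$ and $\|e^{iK}\iota-\iota U\|=\|e^{iK_0}J_0-J_0U\|\le\varepsilon$.
\end{proof}

Apply Proposition~\ref{prop:cont} to this matrix $K$. If $W_P^\tau J=Je^{iK}$, then $J\iota$ is an encoding and $\|W_P^\tau J\iota-J\iota U\|\le\varepsilon$. This yields

\begin{theorem}\label{thm:upper}
Let $U$ be a staggered QW with $k$ tessellations on $N\ge4$ vertices, let $0\le\varepsilon\le1/4$, and let $\lambda$ be given by Eq.~(\ref{lambda}). There is a symmetric ergodic stochastic matrix $P$ with $O(k\lambda N)$ states such that $W_P$ simulates $U$ with error $\varepsilon$ and slowdown $O(k\lambda)$. In particular, slowdown $O(k\log\log N)$ suffices for exact simulation. The same holds for the generalized walks of Sec.~\ref{sec:gen}, with constants depending on $b$.
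\end{theorem}

\section{How Slow Must a Simulation Be?}\label{sec:lower}

In this section graphs may be countably infinite.

\subsection{A Staggered Walk that Spreads Exponentially}

Let $k\ge3$, $q=k-2$, and $q\le n\le\infty$. For finite $n$, the vertices are the $2^n$ bit strings indexed by $\Z_n$. For $n=\infty$, they are the bit strings indexed by $\Z$ that have finitely many ones. We use two kinds of tessellation.

For $j=0,\dots,q-1$, pair the strings that differ only in bit $j$, and give each pair the vector $\cos\frac\pi8\ket0+\sin\frac\pi8\ket1$. The reflection is the Hadamard gate $\mathsf H_j$ on bit $j$.

For $a=0$ and $a=q$, let $\rho_a$ be the involution $(\rho_av)_j=v_{a-j}$. Take its orbits as polygons, with uniform vectors. The reflection is the permutation matrix of $\rho_a$.

Let $\Gamma_{k,n}$ be the graph whose edges are the two-vertex polygons of these $k$ tessellations. Its maximum degree is at most $k$. The staggered QW is the baker's map
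\[
U_{k,n}=\mathsf S\,\mathsf H_{q-1}\cdots\mathsf H_0,
\]
where $\mathsf S=\rho_q\rho_0$ shifts the string by $q$ places. A power of $\mathsf S$ brings any given bit to one of the positions $0,\dots,q-1$, so $\Gamma_{k,n}$ is connected. For finite $n$, the graph of nonzero entries of $U_{k,n}$ is also connected, since $\lceil n/q\rceil$ steps can rewrite all the bits.

Let $M\ge1$ be an integer with $qM\le n$, and let $|m|\le M$. Moving all shifts to the left, we see that $U_{k,n}^m$ equals $\mathsf S^m$ times a product of Hadamard gates on $q|m|$ distinct positions. If $n$ is finite, let $\Omega$ be the set of all vertices. If $n=\infty$, choose a finite interval that contains these positions for all $|m|\le M$, and let $\Omega$ be the set of strings supported in it. Setting $\Omega_m=\mathsf S^m\Omega$, we obtain

\begin{lemma}\label{lem:spread}
If $qM\le n$, there are nonempty finite sets $\Omega$ and $\Omega_m$ of equal size with the following property. For $v\in\Omega$ and $|m|\le M$, the vector $U_{k,n}^m\ket v$ is supported in $\Omega_m$ and its amplitudes have modulus at most $2^{-q|m|/2}$.
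\end{lemma}

\subsection{The Lower Bound}

The next lemma is the only place where we use that the simulating walk has two reflections. It provides Laurent polynomials that are large at some points near the unit circle but remain bounded when evaluated at the walk.

\begin{lemma}\label{lem:poly}
Let $W=R_1R_0$, where $R_j=2A_jA_j^\dagger-I$ and $A_0,A_1$ are encodings. For an integer $r\ge0$, let
\[
p_r(z)=(z-1)\Big(\frac{2+z+z^{-1}}4\Big)^r .
\]
Then $\na{W^{\pm1}}\le9$ and $\na{p_r(W)}\le12$.
\end{lemma}

\begin{proof}
Let $\Pi_j=A_jA_j^\dagger$. Then $\na{\Pi_j}\le1$ and $\na{R_j}\le3$, which gives the first bound. Next,
\[
W-I=2R_1(\Pi_0-\Pi_1),\qquad Y:=\frac{2I+W+W^{-1}}4=(\Pi_0+\Pi_1-I)^2 .
\]
Expanding gives $\Pi_0Y=\Pi_0\Pi_1\Pi_0$ and $\Pi_1Y=\Pi_1\Pi_0\Pi_1$. Hence
\[
p_r(W)=2R_1\big((\Pi_0\Pi_1)^r\Pi_0-(\Pi_1\Pi_0)^r\Pi_1\big),
\]
and the second bound follows.
\end{proof}

\begin{theorem}\label{thm:lower}
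Let $W$ be as in Lemma~\ref{lem:poly}; for instance, $W$ may be any extended Szegedy walk. Let $q=k-2\ge1$, and let $M\ge1$ be an integer with $qM\le n$. If $W$ simulates $U_{k,n}$ with slowdown $\tau$ and error $\varepsilon\le2^{-qM}$, then
\[
\tau\ge\frac{q}{192}\,\ln M .
\]
\end{theorem}

\begin{proof}
Write $U=e^{i\gamma}U_{k,n}$, so that $\|W^\tau J-JU\|\le\varepsilon$. Lemma~\ref{lem:spread} holds for $U$ as well. For a Laurent polynomial $p$, define
\[
\Lambda(p)=\frac1{|\Omega|}\sum_{v\in\Omega}\bra vJ^\dagger p(W)J\ket v .
\]
This is a linear functional with $\Lambda(1)=1$.

\emph{Step 1: the moments of $\Lambda$ decay.} Let $|m|\le M$. Telescoping gives $\|W^{m\tau}J-JU^m\|\le|m|\varepsilon$, and $|m|\varepsilon\le|m|2^{-q|m|}\le2\cdot2^{-q|m|/2}$. By Lemma~\ref{lem:spread},
\[
\frac1{|\Omega|}\sum_{v\in\Omega}\big|\bra vJ^\dagger p(W)JU^m\ket v\big|
\le\frac{2^{-q|m|/2}}{|\Omega|}\sum_{v\in\Omega,\ u\in\Omega_m}\big|\bra vJ^\dagger p(W)J\ket u\big|
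\le2^{-q|m|/2}\na{p(W)} .
\]
The last inequality uses $|\Omega_m|=|\Omega|$ and $\na J=1$. Adding the two estimates, we get
\begin{equation}\label{decay0}
|\Lambda(z^{m\tau}p)|\le3\cdot2^{-q|m|/2}\,\na{p(W)} .
\end{equation}
Taking $m=1$ and $p=z^{-\tau}$ gives $2^{q/2}\le3\cdot9^\tau\le27^\tau$. Hence
\[
h:=\frac q{12\tau}<1 .
\]
This already proves the theorem when $M<12$, so assume $M\ge12$.

Put $t_0=M\tau$ and $B=3\cdot9^\tau$. An integer $t$ with $|t|\le t_0$ can be written as $t=m\tau+j$ with $|t|/\tau\le|m|\le M$ and $|j|<\tau$. Since $2^{-q/2}\le e^{-q/3}=e^{-4h\tau}$, Eq.~(\ref{decay0}) applied to $z^jp$ gives
\begin{equation}\label{decay}
|\Lambda(z^tp)|\le B\,e^{-4h|t|}\,\na{p(W)},\qquad|t|\le t_0 .
\end{equation}

\emph{Step 2: two bounded functions.} Define
\[
G(z)=\sum_{|t|\le t_0}\Lambda(z^t)\,z^{-t},\qquad r=\lfloor t_0/3\rfloor-1\ge t_0/6 .
\]
Write $p_r(z)=\sum_ja_jz^j$. Then $\sum_j|a_j|\le2$, and $a_j=0$ for $|j|>t_0/3$. The coefficient of $z^{-s}$ in $p_rG$ is
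\[
\sum_{j:\ |s+j|\le t_0}a_j\,\Lambda(z^{s+j}).
\]
If $|s|\le2t_0/3$, this sum equals $\Lambda(z^sp_r)$. Its modulus is then at most $12Be^{-4h|s|}$, by Eq.~(\ref{decay}) and Lemma~\ref{lem:poly}. If $|s|>2t_0/3$, every nonzero term has $|s+j|\ge|s|/2$. The modulus is then at most $2Be^{-2h|s|}$, by Eq.~(\ref{decay}) with $p=1$.

So in both $G$ and $p_rG$, the coefficient of $z^{-s}$ has modulus at most $12Be^{-2h|s|}$. Substitute $z=e^{i\zeta}$. Since $\sum_se^{-h|s|}\le3/h$, we obtain
\begin{equation}\label{strip}
|G|\le\frac{36B}h\quad\text{and}\quad|p_rG|\le\frac{36B}h\qquad\text{on the strip }|\operatorname{Im}\zeta|\le h .
\end{equation}

\emph{Step 3: $G$ is small on a boundary segment.} Let ${\cal I}=\{s-ih:\ |s|\le h/2\}$. For $\zeta\in{\cal I}$ we have $|z-1|\ge e^h-1\ge h$ and
\[
\Big|\frac{2+z+z^{-1}}4\Big|=\Big|\cos\frac\zeta2\Big|^2=\frac{\cosh h+\cos s}2\ge1+\frac{3h^2}{16}\ge e^{h^2/8}.
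\]
Put $B'=36B/h^2$. By Eq.~(\ref{strip}), $|G|\le B'$ on the strip and $|G|\le B'e^{-rh^2/8}$ on ${\cal I}$. Since $1/h\le12\tau$, we also have $B'\le15552\,\tau^2\,9^\tau\le e^{12\tau}$.

\emph{Step 4: $G$ is not small on the real axis.} The mean of $G$ over the unit circle is $\Lambda(1)=1$. Hence $|G(e^{ix})|\ge1$ for some $x\in[-\pi,\pi]$. By Eq.~(\ref{harm}) in the appendix, the harmonic measure of ${\cal I}$ at $x$ is at least
\[
h\cdot\frac1{4h}\exp\Big(-\frac{\pi(\pi+h/2)}{2h}\Big)\ge\frac{e^{-5/h}}9 .
\]
The two-constants theorem, stated in the appendix, now gives
\[
0\le\ln|G(e^{ix})|\le12\tau-\frac{M\tau}6\cdot\frac{h^2}8\cdot\frac{e^{-5/h}}9 .
\]
Thus $M\le5184\,h^{-2}e^{5/h}\le e^{16/h}$, where we used $h<1$. Equivalently, $\ln M\le192\,\tau/q$.
\end{proof}

When $n=\infty$ and $\varepsilon=0$, every $M$ is admissible. Taking $k=3$, we obtain

\begin{corollary}\label{cor:inf}
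There is a staggered QW with three tessellations and positive amplitudes, on a connected infinite graph of maximum degree three, that no extended Szegedy walk and no staggered QW with two tessellations simulates exactly with any slowdown.
\end{corollary}

We can now state the main result. Let $\tau^*(N,k,\varepsilon)$ be the least integer such that every staggered QW with $k$ tessellations on at most $N$ vertices is simulated by some extended Szegedy walk, with error $\varepsilon$ and slowdown at most $\tau^*(N,k,\varepsilon)$.

\begin{theorem}\label{thm:main}
Let $N\ge4$, $0\le\varepsilon\le1/4$, and $L=\min\{\log N,\log(1/\varepsilon)\}$, where $\log(1/0)=\infty$. Then $\tau^*(N,2,\varepsilon)=1$, and
\[
\tau^*(N,k,\varepsilon)=\Theta(k\log L)\qquad\text{for }3\le k\le\sqrt L,
\]
with absolute constants. The second statement remains true if only the walks $W_P$ of symmetric ergodic chains are allowed as simulators. It also remains true if all staggered QWs with two tessellations are allowed.
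\end{theorem}

\begin{proof}
The case $k=2$ is Proposition~\ref{prop:two}. For the upper bound, use Theorem~\ref{thm:upper} with error zero if $L=\log N$, and with error $\varepsilon$ otherwise. In the latter case $\log(k/\varepsilon)\le2L$.

For the lower bound, apply Theorem~\ref{thm:lower} with $n=\lfloor\log N\rfloor$ and $M=\lfloor L/q\rfloor$. Since $k/3\le q\le\sqrt L-2$, we have $M\ge\sqrt L$ and therefore $\tau\ge(k\ln L)/1152$.
\end{proof}

\section{Conclusions and Discussions}\label{sec:conc}

We have measured the gap between the staggered model and Szegedy's model. Large polygon intersections, which separate the models in Ref.~\cite{PSFG}, cost no time once the graph may be enlarged. A third tessellation does cost time: the optimal worst-case slowdown is $\Theta(\log\log N)$, and on an infinite graph an exact simulation may not exist. By Proposition~\ref{prop:oper}, the lower bound for finite graphs applies to every finite Szegedy walk that reproduces the position probabilities at all times from isometrically encoded initial states. In particular, the arbitrary local unitaries in the clock construction of Ref.~\cite{SPLK} cannot be replaced by Szegedy's reflections at a constant cost.

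The same threshold holds for continuous time. If $e^{iK}$ simulates $U_{3,n}$ exactly with slowdown one, and $K$ is finite, then Proposition~\ref{prop:cont} and Theorem~\ref{thm:lower} give $1+\na K=\Omega(\log n)$. So the dependence on $N=2^n$ in Proposition~\ref{prop:clock} is optimal too.

Our results count walk steps and states. The chain in Theorem~\ref{thm:upper} is in general dense, and we make no claim about the circuit size of one of its steps. When $U$ is a search operator, the chain depends on the marked vertices. It would be interesting to find the optimal slowdown for chains of bounded degree.

The case of many tessellations is also incomplete. For exact simulation, our bounds match whenever $3\le k\le(\log N)^{1-c}$ for a fixed $c>0$. When $k$ is of order $\log N$, they differ by a factor $\log\log N$, and we have not determined the optimal slowdown for larger $k$.

\begin{thebibliography}{99}

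\bibitem{AAKV} D.~Aharonov, A.~Ambainis, J.~Kempe, and U.~Vazirani. Quantum walks on graphs. In \emph{Proc.\ 33rd STOC}, 50--59, 2001.

\bibitem{FG} E.~Farhi and S.~Gutmann. Quantum computation and decision trees. \emph{Phys.\ Rev.\ A} 58:915--928, 1998.

\bibitem{Sze} M.~Szegedy. Quantum speed-up of Markov chain based algorithms. In \emph{Proc.\ 45th FOCS}, 32--41, 2004.

\bibitem{PSFG} R.~Portugal, R.A.M.~Santos, T.D.~Fernandes, and D.N.~Gon\c{c}alves. The staggered quantum walk model. \emph{Quantum Inf.\ Process.} 15:85--101, 2016. arXiv:1505.04761.

\bibitem{Falk} M.~Falk. Quantum search on the spatial grid. arXiv:1303.4127, 2013.

\bibitem{Por1} R.~Portugal. Establishing the equivalence between Szegedy's and coined quantum walks using the staggered model. arXiv:1509.08852, 2015.

\bibitem{Por2} R.~Portugal. Staggered quantum walks on graphs. arXiv:1603.02210, 2016.

\bibitem{San} R.A.M.~Santos. The role of tessellation intersection in staggered quantum walks. arXiv:1810.02387, 2018.

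\bibitem{KPSS} N.~Konno, R.~Portugal, I.~Sato, and E.~Segawa. Partition-based discrete-time quantum walks. \emph{Quantum Inf.\ Process.} 17:100, 2018. arXiv:1707.07127.

\bibitem{SPLK} P.~Sadowski, {\L}.~Pawela, P.~Lewandowska, and R.~Kukulski. Quantum walks on hypergraphs. arXiv:1809.04521, 2018.

\bibitem{Chi} A.M.~Childs. On the relationship between continuous- and discrete-time quantum walk. \emph{Commun.\ Math.\ Phys.} 294:581--603, 2010. arXiv:0810.0312.

\bibitem{Sta} D.~Stahlke. Quantum interference as a resource for quantum speedup. \emph{Phys.\ Rev.\ A} 90:022302, 2014. arXiv:1305.2186.

\bibitem{Fey} R.P.~Feynman. Quantum mechanical computers. \emph{Optics News} 11:11--20, 1985.

\bibitem{WWRL} J.~Watkins, N.~Wiebe, A.~Roggero, and D.~Lee. Time dependent Hamiltonian simulation using discrete clock constructions. arXiv:2203.11353, 2022.

\bibitem{MYEBGC} T.C.~Mooney, D.~Yuan, A.~Ehrenberg, C.L.~Baldwin, A.V.~Gorshkov, and A.M.~Childs. Time independence does not limit information flow. II. The case with ancillas. arXiv:2505.18254, 2025.

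\bibitem{JGL} S.P.~Jordan, D.~Gosset, and P.J.~Love. Quantum-Merlin-Arthur-complete problems for stoquastic Hamiltonians and Markov matrices. \emph{Phys.\ Rev.\ A} 81:032331, 2010.

\bibitem{SC} R.~Schack and C.M.~Caves. Shifts on a finite qubit string: a class of quantum baker's maps. \emph{Appl.\ Algebra Eng.\ Commun.\ Comput.} 10:305--310, 2000.

\bibitem{POM} R.~Portugal, M.C.~de Oliveira, and J.K.~Moqadam. Staggered quantum walks with Hamiltonians. \emph{Phys.\ Rev.\ A} 95:012328, 2017.

\bibitem{KB} H.~Krovi and T.A.~Brun. Quantum walks on quotient graphs. \emph{Phys.\ Rev.\ A} 75:062332, 2007.

\bibitem{Wid} D.V.~Widder. Functions harmonic in a strip. \emph{Proc.\ Amer.\ Math.\ Soc.} 12:67--72, 1961.

\bibitem{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\end{thebibliography}

\section*{Appendix}

This appendix recalls the facts about matrices and harmonic measure used above, and ends with an example.

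The operator norm is monotone on matrices with nonnegative entries. Entrywise, we have
\[
\abs(M+M')\le\abs(M)+\abs(M'),\qquad\abs(MM')\le\abs(M)\abs(M').
\]
So $\na\cdot$ is a submultiplicative norm, also for infinite matrices on which it is finite. It dominates the operator norm and satisfies $\na{M\otimes M'}=\na M\na{M'}$. It is at most the Frobenius norm, which gives Eq.~(\ref{compare}). If $J$ is an encoding, then $\abs(J)$ is an isometry, and so $\na J=1$. Testing $\abs(M)$ against indicator vectors gives
\[
\sum_{v\in\Omega,\ u\in\Omega'}|M_{vu}|\le\sqrt{|\Omega|\,|\Omega'|}\ \na M .
\]
If a unitary $M$ has at most $\Delta$ nonzero entries in each row and column, then all row and column sums of $\abs(M)$ are at most $\sqrt\Delta$. Schur's test then gives $\na M\le\sqrt\Delta$.

Consider the strip $|\operatorname{Im}\zeta|\le h$ and a boundary segment ${\cal I}=\{s-ih:\ s_1\le s\le s_2\}$. The harmonic measure of ${\cal I}$ at a real point $x$ is~\cite{Wid}
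\begin{equation}\label{harm}
\varpi(x)=\int_{s_1}^{s_2}\frac{ds}{4h\cosh\big(\pi(s-x)/(2h)\big)} .
\end{equation}
We use the following form of the two-constants theorem~\cite[Sec.~4.3]{Ran}. Let $G$ be holomorphic in a neighborhood of the closed strip. Suppose that $|G|\le B$ on the strip and $|G|\le Be^{-a}$ on ${\cal I}$, where $a\ge0$. Then $|G(x)|\le Be^{-a\varpi(x)}$ for every real $x$.

Finally, consider the two-vertex counterexample of Ref.~\cite{PSFG}. Its polygons carry the vectors
\[
\ket\alpha=\frac{\ket0+\ket1}{\sqrt2},\qquad\ket\beta=\cos\frac\theta2\,\ket0+\sin\frac\theta2\,\ket1,
\]
and we take $0<\theta<\pi$. The construction of Sec.~\ref{sec:two} with $c(v)=v$ gives the graph $K_{2,2}$ and the matrices
\[
P=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
Q=\begin{pmatrix}\cos^2\frac\theta2&\sin^2\frac\theta2\\[2pt]\sin^2\frac\theta2&\cos^2\frac\theta2\end{pmatrix}.
\]
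The encoding is $J\ket0=(\ket{0,0}+\ket{1,1})/\sqrt2$ and $J\ket1=(\ket{0,1}+\ket{1,0})/\sqrt2$. The resulting Szegedy walk on four edges satisfies $WJ=JU$.

\end{document}
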